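\documentclass[11pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,euscript,enumitem}
\usepackage[colorlinks=true,linkcolor=black,urlcolor=black,citecolor=black]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmnono}{Theorem}
\newtheorem*{conjnono}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}

\newcommand{\kk}{\Bbbk}
\newcommand{\bP}{\mathbb P}
\newcommand{\eA}{\EuScript A}
\newcommand{\eB}{\EuScript B}
\newcommand{\eE}{\EuScript E}
\newcommand{\eF}{\EuScript F}
\newcommand{\eG}{\EuScript G}
\newcommand{\eL}{\EuScript L}
\newcommand{\eN}{\EuScript N}
\newcommand{\eO}{\EuScript O}
\newcommand{\eT}{\EuScript T}
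\newcommand{\sH}{\mathsf H}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Sym}{Sym}
\let\ges\geqslant
\let\les\leqslant
\let\sm\setminus
\let\tld\tilde

\begin{document}

\title[The Fulton-Hansen conjecture on an \'etale neighbourhood]{The Fulton-Hansen conjecture holds\\ on an \'etale neighbourhood}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fulton and Hansen conjectured that a subvariety with ample normal bundle has connected pre-image under every morphism whose image has large enough dimension. This is false in general. We prove that, in characteristic zero, the failure is entirely accounted for by one \'etale neighbourhood of the subvariety, which computes the connected components of all these pre-images at once. In particular, their number is bounded independently of the morphism. The result holds for partially ample normal bundles and singular ambient varieties.
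\end{abstract}

\maketitle


\section*{Introduction}

Fulton-Hansen~\cite[p.\,161]{FH} conjectured that, if $Y\subset X$ has ample normal bundle, then $f^{-1}(Y)$ is connected for every morphism $f:V\to X$ of projective varieties with $\dim f(V)>\codim_XY$. This is true for $X=\bP^n$. It fails in an example of Hartshorne~\cite[p.\,199]{H2}, where $Y$ lifts to a non-trivial \'etale cover of $X$. Later work obtains connectedness from additional hypotheses. One may take $X$ homogeneous (cf.~Hansen~\cite{Han}, Faltings~\cite{Fal}, Debarre~\cite{Deb}). One may also take $Y$ partially ample, as Halic~\cite{Hal} does, following Ottem~\cite{Ott}; this amounts to adding an upper bound on the cohomological dimension of $X\sm Y$.

In this article we keep only the hypothesis on the normal bundle, and we determine the connected components of $f^{-1}(Y)$ for all $f$. It turns out that the mechanism in Hartshorne's example is the only one, provided that \'etale covers are replaced by \emph{\'etale neighbourhoods} of $Y$. These are algebraic spaces, \'etale and of finite presentation over $X$, together with a lifting of $Y$.

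\begin{thmnono}[cf.~\ref{thm:main},~\ref{cor:number},~\ref{cor:pi1}]
Let $X$ be a projective variety over an algebraically closed field of characteristic zero. Let $Y\subset X$ be a local complete intersection of codimension $\delta\ges1$, with $q$-ample normal bundle. There is an \'etale neighbourhood $X^\sharp\to X$ of $Y$ such that the following hold, for every normal projective variety $V$ and every $f:V\to X$ with $\dim f(V)>\delta+q$.
\begin{enumerate}[leftmargin=5ex]
\item[\rm(i)] The natural map $\pi_0\big(f^{-1}(Y)\big)\to\pi_0(V\times_XX^\sharp)$ is bijective.
\item[\rm(ii)] Let $\beta$ be the number of geometric points of $X^\sharp$ above the generic point of $f(V)$. Then $f^{-1}(Y)$ has at most $\beta$ connected components, and some finite cover of $f(V)$ attains this bound.
\item[\rm(iii)] Over $\mathbb C$, the fundamental group of each connected component of $f^{-1}(Y)$ maps onto a subgroup of index at most $\beta$ in $\pi_1(V)$.
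\end{enumerate}
Away from a closed subset of $X$ of dimension at most $\delta+q$, the space $X^\sharp$ is unique.
\end{thmnono}

For $q=0$ the hypotheses are those of Fulton-Hansen. Thus the number of components of $f^{-1}(Y)$ is \emph{bounded by a constant depending only on $(X,Y)$}, and the validity of their conjecture for a given $Y$ is decided by \emph{finitely many morphisms}. Halic's connectedness theorem~\cite[Theorem~2.7]{Hal} is a case where $X^\sharp=X$. In general $X^\sharp$ is neither surjective nor separated over $X$, even when $X$ and $Y$ are smooth (cf.~\S\ref{sct:expl}).

The generic fibre of $X^\sharp\to X$ is classical. By the work of Hironaka-Matsumura~\cite{HM}, Hartshorne~\cite{H1} and B\u{a}descu-Schneider~\cite{BS}, the pre-images of $Y$ by \emph{surjective} morphisms are governed by the formal rational functions along $Y$; see~\cite{Hal2} for $q$-ample normal bundles. A construction of Hartshorne and Gieseker~\cite{Gie} realizes these functions on an \'etale neighbourhood. Likewise, the index bounds of Nori~\cite{Nori} and Napier-Ramachandran~\cite{NR} concern one ambient variety at a time. The difficulty is to control all the subvarieties $f(V)\subset X$ together, although their degrees and singularities are unbounded. For abelian varieties, Debarre's theorem~\cite{Deb}, in which connectedness holds after an isogeny, is a prototype of our statement.

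We replace the group action by differential operators. For large $j$, the duals of the groups $H^j(X\sm Y,\eO_X(-k))$ form a module over a Weyl algebra. The positivity of the normal bundle bounds its growth, so it is holonomic by Bernstein's criterion. The idea of deriving finiteness properties of local cohomology from connections and $D$-modules is due to Ogus~\cite{Ogus} and Lyubeznik~\cite{Lyu}. The passage to connectedness, by resolution and formal duality, follows~\cite[\S2.1]{Hal}.

There are three sections. In the first we prove the holonomicity and a generic base change theorem. A by-product is a formula for $\cd(W\sm Y)$, for all closed subsets $W\subset X$, whenever this number is at least $\delta+q$ (cf.~\ref{thm:cd}). In the second we construct $X^\sharp$, and the third contains examples. The background results are stated in the appendix.


\section{Moderate pairs}

\begin{notation}\label{not:pair}
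The ground field $\kk$ is algebraically closed, of characteristic zero. Varieties are integral, and subvarieties are closed. A \emph{cover} of a variety is a finite surjective morphism onto it from a variety. A \emph{pair} $(X,Y)$ consists of a projective scheme $X$, endowed with an ample line bundle $\eA$, and of a closed subscheme $Y$. We write $\eF(k):=\eF\otimes\eA^k$. For a morphism $g:Z\to X$ we put $Y_Z:=g^{-1}(Y)$; if $g$ is finite, $Z$ is endowed with $g^*\eA$. We denote by $\sigma:\tld X\to X$ the blow-up of $Y$, by $E$ its exceptional divisor, and by $\hat X$ the formal completion of $X$ along $Y$. `Local complete intersection' means regularly embedded.

The symbol $\sH^j$ stands for one of the two functors
$$
\sH^j(\eF)=H^j(X\sm Y,\eF)\quad\text{(open type)},\qquad
\sH^j(\eF)=H^{j+1}_Y(X,\eF)\quad\text{(local type)}.
$$
Both are defined on all sheaves of $\kk$-vector spaces. Statements in which the type is not specified hold for both.
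\end{notation}


\subsection{Basic properties}

\begin{definition}\label{def:mod}
Let $s\ges1$. The pair $(X,Y)$ is \emph{$s$-moderate} if, for every coherent sheaf $\eF\neq0$ on $X$, there is a constant $C$ such that
$$
\dim\sH^j(\eF(-k))\les C\,k^{\dim\Supp\eF},\quad\forall\,j\ges s,\;\forall\,k\ges1.
$$
\end{definition}

The groups $H^j(X,\eF(-k))$ satisfy such a bound for all $j$, by~\ref{app:growth}. Hence the long exact sequence of local cohomology shows that the two types give the same notion.

\begin{proposition}\label{prop:mod}
In each of the following cases, $(X,Y)$ is $s$-moderate for a suitable $\eA$:
\begin{enumerate}[leftmargin=5ex]
\item[\rm(i)] $\cd(X\sm Y)\les s-1$;
\item[\rm(ii)] $\eO_E(E)$ is $(s-1)$-ample;
\item[\rm(iii)] $Y$ is a local complete intersection of codimension $\delta\ges1$, its normal bundle $\eN$ is $q$-ample, and $s=\delta+q$.
\end{enumerate}
\end{proposition}

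By~\cite[Proposition~1.4]{Hal}, a subscheme of codimension $\delta$ is $q$-ample precisely when (i) and (ii) both hold for $s=\delta+q$. Conditions (ii) and (iii) involve only the formal neighbourhood of $Y$.

\begin{proof}
(i) is clear. For the other two cases, choose $\eA$ such that $\eB:=\sigma^*\eA(-E)$ is ample.

(ii) Let $\tld\eF$ be the quotient of $\sigma^*\eF$ by its subsheaf of sections supported in $E$. Its support has dimension at most $\dim\Supp\eF$. Put $\tld\eF_{l,k}:=\tld\eF(lE)\otimes\sigma^*\eA^{-k}$. Since $\tld X\sm E\to\tld X$ is affine, we have
$$
H^j(X\sm Y,\eF(-k))=\varinjlim_l H^j(\tld X,\tld\eF_{l,k}).
$$
Consider the exact sequences
$$
0\to\tld\eF_{l-1,k}\to\tld\eF_{l,k}\to\tld\eF|_E\otimes\eO_E(E)^{l-k}\otimes\eB^{-k}\to0.
$$
By~\ref{app:tot}, there is an integer $\lambda$ such that the last term has no cohomology in degrees $j\ges s$, for $k\ges1$ and $l>\lambda k$. In this range the transition maps are surjective. Thus $H^j(X\sm Y,\eF(-k))$ is a quotient of $H^j(\tld X,\tld\eF\otimes\eL^k)$, where $\eL:=\sigma^*\eA^{-1}(\lambda E)$. We conclude by~\ref{app:growth}.

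(iii) This reduces to (ii), as in~\cite[\S4]{Ott}. Indeed, $E\to Y$ is a $\bP^{\delta-1}$-bundle and, for $l+k\ges\delta$,
$$
H^j\big(E,\eO_E(lE)\otimes\eB^{-k}\big)\cong
H^{j-\delta+1}\big(Y,\Sym^{l+k-\delta}\eN\otimes\det\eN\otimes\eA^{-k}\big).
$$
For fixed $k$, this vanishes when $j\ges\delta+q$ and $l\gg0$. Every coherent sheaf on $E$ has a left resolution by sums of negative powers of $\eB$, so $\eO_E(E)$ is $(s-1)$-ample.
\end{proof}

\begin{lemma}\label{lm:stable}
Suppose $(X,Y)$ is $s$-moderate. Let $g:Z\to X$ be a finite morphism, and $Y'$ a union of connected components of $Y_Z$. Then $(Z,Y')$ is $s$-moderate.
\end{lemma}

\begin{proof}
The group $H^{j+1}_{Y'}(Z,\eF(-k))$ is a direct summand of $H^{j+1}_{Y_Z}(Z,\eF(-k))$, which equals $H^{j+1}_Y(X,(g_*\eF)(-k))$.
\end{proof}


\subsection{Holonomicity and generic base change}

Let $R:=\bigoplus_{k\ges0}H^0(X,\eA^k)$. For a coherent sheaf $\eF$, consider
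$$
M^j(\eF):=\bigoplus_{k\ges1}\sH^j(\eF(-k))^\vee .
$$
It is a graded $R$-module: an element $x\in R_a$ acts through the map $x:\eF(-k-a)\to\eF(-k)$. Let $\eT^j(\eF)$ be the associated quasi-coherent sheaf on $X=\Proj R$. Its stalk at a point $\eta$ is obtained by inverting the homogeneous elements of $R$ which do not vanish at $\eta$, and taking the part of degree zero. A short exact sequence $0\to\eF'\to\eF\to\eF''\to0$ yields the long exact sequence
\begin{equation}\label{eq:les}
\cdots\to\eT^{j+1}(\eF)\to\eT^{j+1}(\eF')\to\eT^j(\eF'')\to\eT^j(\eF)\to\eT^j(\eF')\to\cdots.
\end{equation}
If $\eta\notin\Supp\eF$, then some homogeneous $x$ with $x(\eta)\ne0$ annihilates $\eF$, so $\eT^j(\eF)_\eta=0$ for all $j$. Together with~\eqref{eq:les}, this gives:
\begin{equation}\label{eq:loc}
\text{if $\eF'\to\eF$ is an isomorphism at $\eta$, then so is $\eT^j(\eF)\to\eT^j(\eF')$.}
\end{equation}
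For a subvariety $W\subset X$ with generic point $\eta$, we define
$$
r^j(W):=\dim_{\kk(W)}\eT^j(\eO_W)_\eta .
$$
The pairs $(X,Y)$ and $(W,Y_W)$ give the same number, because $R$ surjects onto the section ring of $W$ in large degrees.

\begin{theorem}\label{thm:bc}
Let $(Z,Y)$ be an $s$-moderate pair, where $Z$ is a variety. There is a smooth, dense open subset $Z^\circ\subset Z$ such that, for all $j\ges s$:
\begin{enumerate}[leftmargin=5ex]
\item[\rm(i)] $\eT^j(\eO_Z)$ is locally free of finite rank on $Z^\circ$;
\item[\rm(ii)] $r^j(W)=r^{j+e}(Z)$, for every subvariety $W\subset Z$ of codimension $e$ which meets $Z^\circ$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Let $m:=\dim Z$. Since $\sH^j=0$ for $j>m$, we may fix $j$. Choose $x\in R_a$, $a\ges1$, with divisor $D$, such that the affine variety $Z\sm D$ is smooth and has functions $t_1,\dots,t_m$ whose differentials trivialize its cotangent bundle. Let $\partial_1,\dots,\partial_m$ be the dual derivations. The $t_i$ and $\partial_i$ satisfy the relations of the Weyl algebra $A_m$. By definition,
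$$
M:=\Gamma\big(Z\sm D,\eT^j(\eO_Z)\big)=\varinjlim_k\,\sH^j\big(\eO_Z(-kD)\big)^\vee,
$$
where the transition maps come from the inclusions of the ideal sheaves $\eO_Z(-kD)$.

We claim that there is $p\ges1$ such that the $t_i$ and the $\partial_i$ define maps of sheaves of vector spaces
\begin{equation}\label{eq:ops}
\eO_Z(-(k+p)D)\to\eO_Z(-kD),\quad\forall\,k\ges0.
\end{equation}
This is clear for the $t_i$. The derivation $\partial_i$ corresponds to an $\eO_Z$-linear map from the coherent sheaf $\Omega^1_Z$ to $\bigcup_l\eO_Z(lD)$. Hence $\partial_i(\eO_Z)\subset\eO_Z((p-1)D)$ for $p$ large. If $z$ is a local equation of $D$, the formula $\partial_i(z^nh)=z^{n-1}(nh\,\partial_iz+z\,\partial_ih)$ now proves the claim.

The maps~\eqref{eq:ops} commute with the inclusions, and the Weyl relations hold between their composites. Since $\sH^j$ is a $\kk$-linear functor on sheaves of vector spaces, $M$ becomes a right $A_m$-module. The $t_i$ act on it as elements of $\eO(Z\sm D)$. For $k\ges1$, let $F_k\subset M$ be the image of $\sH^j(\eO_Z(-pkD))^\vee$. These subspaces form an increasing, exhaustive filtration, with
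$$
F_k\,t_i\subset F_{k+1},\qquad F_k\,\partial_i\subset F_{k+1},\qquad\dim F_k\les C\,(apk)^m .
$$
The last inequality holds because the pair is $s$-moderate. By~\ref{app:bern}, $M$ is holonomic, and $M[1/g]$ is finitely generated over $\kk[t_1,\dots,t_m,1/g]$ for some non-zero polynomial $g$. Therefore $\eT^j(\eO_Z)$ is coherent on a dense open subset of $Z\sm D$, hence locally free on a smaller one.

(ii) Let $\eta\in Z^\circ$ be the generic point of $W$, and $\eO:=\eO_{Z,\eta}$. Choose $x_0,\dots,x_e\in R_b$, for some $b\ges1$, such that $x_0(\eta)\ne0$ and the $u_i:=x_i/x_0$, $1\les i\les e$, form a regular system of parameters of $\eO$. Let $\eF_i$ be the structure sheaf of the subscheme $\{x_1=\dots=x_i=0\}$. We prove by induction on $i$ that
\begin{equation}\label{eq:ind}
\eT^j(\eF_i)_\eta\;\cong\;\eT^{j+i}(\eO_Z)_\eta\otimes\eO/(u_1,\dots,u_i),\quad\forall\,j\ges s.
\end{equation}
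The case $i=0$ is trivial. The map $x_{i+1}:\eF_i(-b)\to\eF_i$ has cokernel $\eF_{i+1}$ and is injective at $\eta$. The map $x_0:\eF_i(-b)\to\eF_i$ is an isomorphism at $\eta$. So~\eqref{eq:les} and~\eqref{eq:loc} give the exact sequence
$$
\eT^{j+1}(\eF_i)_\eta\xrightarrow{u_{i+1}}\eT^{j+1}(\eF_i)_\eta\to\eT^j(\eF_{i+1})_\eta\to
\eT^j(\eF_i)_\eta\xrightarrow{u_{i+1}}\eT^j(\eF_i)_\eta .
$$
By (i) and the induction hypothesis, $\eT^j(\eF_i)_\eta$ is free over $\eO/(u_1,\dots,u_i)$. Hence the last arrow is injective, and~\eqref{eq:ind} follows for $i+1$. Finally, $\eF_e\to\eO_W$ is an isomorphism at $\eta$.
\end{proof}

In particular, $r^j(W)$ is finite for every subvariety $W$ of an $s$-moderate pair and every $j\ges s$.

\begin{lemma}\label{lm:rank}
Let $(W,Y)$ be an $s$-moderate pair, where $W$ is a variety, and let $j\ges s$.
\begin{enumerate}[leftmargin=5ex]
\item[\rm(i)] If a coherent sheaf $\eF$ has generic rank $n$, then $\eT^j(\eF)$ has generic rank $n\cdot r^j(W)$.
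\item[\rm(ii)] For every cover $g:V\to W$, the pair $(V,Y_V)$ satisfies $r^j(V)=r^j(W)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $a\gg0$ there are generic isomorphisms $\eO_W(-a)^{\oplus n}\to\eF$ and $\eO_W(-a)\to\eO_W$. Apply~\eqref{eq:loc}.

(ii) We have $M^j(\eO_V)=M^j(g_*\eO_V)$. The section ring of $V$ is a domain, integral over that of $W$. Hence inverting the non-zero homogeneous elements of either ring has the same effect. The resulting generic stalk has dimension $\deg g\cdot r^j(V)$ over $\kk(W)$, and by (i) this dimension is $\deg g\cdot r^j(W)$.
\end{proof}


\subsection{Application to the cohomological dimension}

\begin{theorem}\label{thm:cd}
Let $(X,Y)$ be $s$-moderate. There are finitely many locally closed subsets $X_\alpha\subset X$ and integers $t_\alpha\ges0$ such that, for every closed subset $W\subset X$ and every $j\ges s$,
$$
\cd(W\sm Y)\ges j\quad\Leftrightarrow\quad\dim(W\cap X_\alpha)\ges j+t_\alpha\ \text{ for some }\alpha .
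$$
\end{theorem}

\begin{proof}
We use the open type. First we show that $\cd(W\sm Y)\ges j$ if and only if $r^i(W')\neq0$ for some subvariety $W'\subset W$ and some $i\ges j$. The condition is clearly sufficient. Conversely, let $i:=\cd(W\sm Y)\ges j$, and let $W'\subset W$ be a minimal closed subset with $\cd(W'\sm Y)=i$. It is irreducible, since the cohomological dimension is the maximum of those of the reduced components. The functor $\sH^i$ is right exact and non-zero on the coherent sheaves on $W'$. Each of these is a quotient of a sum of copies of $\eO_{W'}(-k)$, for $k\gg0$. Thus $M^i(\eO_{W'})$ is non-zero in all large degrees. By the minimality of $W'$, every non-zero map $\eO_{W'}(-k-a)\to\eO_{W'}(-k)$ induces a surjection on $\sH^i$. Hence $M^i(\eO_{W'})$ is torsion free over the section ring of $W'$, and $r^i(W')\ne0$.

By Noetherian induction, $X$ is the union of finitely many sets $X_\alpha:=Z_\alpha^\circ$, where the $Z_\alpha$ are subvarieties and $Z_\alpha^\circ$ is given by~\ref{thm:bc}. Let $i_\alpha$ be the largest $i\ges s$ with $r^i(Z_\alpha)\neq0$, and put $t_\alpha:=\dim Z_\alpha-i_\alpha$. If there is no such $i$, put $t_\alpha:=\infty$. Suppose the generic point of $W'$ lies in $X_\alpha$. By~\ref{thm:bc}(ii), one has $r^i(W')\ne0$ for some $i\ges j$ if and only if $\dim W'\ges j+t_\alpha$. It remains to discard the indices with $t_\alpha=\infty$.
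\end{proof}


\section{Connected components of pre-images}

\begin{notation}\label{not:large}
Throughout this section $(X,Y)$ is an $s$-moderate pair, and $\sH^j$ is of local type. A subvariety of $X$, or its generic point, is called \emph{large} if the subvariety has dimension greater than $s$. For a variety $W$ with a closed subscheme $Y'$, we define
$$
\beta(W,Y'):=\sup\big\{\,\#\pi_0(Y'_V)\;\big|\;V\to W\text{ is a cover}\,\big\}.
$$
It suffices to take normal covers. Note that $\beta=0$ means that $Y'$ is empty, and $\beta=1$ means that its pre-image in every cover is non-empty and connected. For $W\subset X$ we write $\beta(W):=\beta(W,Y_W)$.
\end{notation}

In view of~\ref{prop:mod}(iii), this setting includes that of the following problem, with $s=\codim_XY$.

\begin{conjnono}[{cf.~\cite[p.\,161]{FH}}]
If $Y$ has ample normal bundle, then $f^{-1}(Y)$ is connected for every morphism $f:V\to X$ from a projective variety with $\dim f(V)>\codim_XY$.
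\end{conjnono}


\subsection{The number of components}

The next proposition expresses $\beta$ as one of the ranks studied above. The Galois-theoretic step of its proof is a form of the relation between formal functions and connectedness found in~\cite{HM,BS}.

\begin{proposition}\label{prop:beta}
Let $(W,Y')$ be an $s$-moderate pair, where $W$ is a variety of dimension $m>s$. Then $\beta(W,Y')=r^{m-1}(W)$. In particular, $\beta(W,Y')$ is finite.
\end{proposition}

\begin{proof}
Write $\rho(W,Y'):=r^{m-1}(W)$. It is computed from the groups $H^m_{Y'}$, so it is additive over the connected components of $Y'$. By~\ref{lm:rank}(ii), it does not change when $W$ is replaced by a cover.

\smallskip\noindent\textit{Claim.} Suppose $W$ is normal and $Y'$ is non-empty and connected. Then $\rho\ges1$. If $\rho\ges2$, there is a normal cover $V$ such that $Y'_V$ is disconnected.

\smallskip
Let $\pi:\tld W\to W$ be a resolution of singularities, and $\eF:=\pi_*\omega_{\tld W}$. We use successively the Grauert-Riemenschneider vanishing, formal duality~\ref{app:formal}(i), and the theorem on formal functions together with $\pi_*\eO_{\tld W}=\eO_W$:
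\begin{equation}\label{eq:dual}
H^m_{Y'}(W,\eF(-k))^\vee\cong H^m_{\pi^{-1}Y'}(\tld W,\omega_{\tld W}\otimes\pi^*\eA^{-k})^\vee\cong H^0(\hat W,\eA^k).
\end{equation}
Here $\hat W$ is the completion along $Y'$, and the isomorphisms respect the action of the section ring $R$ of $W$. By~\ref{app:formal}(ii), $S:=\bigoplus_{k\ges0}H^0(\hat W,\eA^k)$ is a domain containing $R$. Let $K_W$ be the ring of fractions $y/x$, with $y\in S$ and $0\ne x\in R$ homogeneous of the same degree. It is the generic stalk of $\eT^{m-1}(\eF)$, so it has dimension $\rho$ over $\kk(W)$, by~\ref{lm:rank}(i). Thus $K_W$ is a field extension of $\kk(W)$, of degree $\rho\ges1$.

Suppose $\rho\ges2$, and take $\varphi\in K_W\sm\kk(W)$. Let $L$ be a splitting field of its minimal polynomial, $G$ the Galois group, and $V$ the normalization of $W$ in $L$. Assume that $Y'_V$ is connected. Then $K_V$ is a field containing both $K_W$ and $L$, so $\varphi\in L$. The action of $G$ on $V$ induces an action on $K_V$, which extends the one on $L$ and fixes $K_W$. Hence $\varphi\in L^G=\kk(W)$, a contradiction. The claim is proved.

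\smallskip
By the claim and additivity, $\#\pi_0(Y'_V)\les\rho(V,Y'_V)=\rho(W,Y')$ for every normal cover $V$. Choose $V$ for which the number of components is maximal. None of these components becomes disconnected in a further cover, so each of them has $\rho=1$. Therefore $\beta(W,Y')=\rho(W,Y')$.
\end{proof}

\begin{corollary}\label{cor:generic}
Let $(Z,Y')$ be an $s$-moderate pair, where $Z$ is a variety. There is a dense open subset $Z^\circ\subset Z$ such that $\beta(W,Y'_W)=\beta(Z,Y')$, for every subvariety $W$ of dimension greater than $s$ which meets $Z^\circ$.
\end{corollary}

\begin{proof}
Apply~\ref{thm:bc}(ii) with $j=\dim W-1\ges s$, and then~\ref{prop:beta}.
\end{proof}


\subsection{The minimal \'etale neighbourhood}

\begin{definition}\label{def:nbhd}
An \emph{\'etale neighbourhood} of $Y$ is an algebraic space $N$, \'etale and of finite presentation over $X$, together with an $X$-morphism $\iota:Y\to N$. We do not require $N$ to be separated. For a morphism $f:V\to X$, the lifting $\iota$ induces $Y_V\to V\times_XN$, hence a map
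$$
\gamma_N(f):\pi_0(Y_V)\to\pi_0(V\times_XN).
$$
\end{definition}

We first describe these maps in terms of Galois sets. Fix a large subvariety $W$, with generic point $\eta$, and an algebraic closure $\Omega$ of $\kk(W)$. For a finite extension $L\subset\Omega$ of $\kk(W)$, let $V_L$ be the normalization of $W$ in $L$, and $\Gamma_L:=\Gal(\Omega/L)$.

The sets $\pi_0(Y_{V_L})$ form an inverse system with surjective transition maps, and their maximal cardinality is $\beta(W)<\infty$. Hence the limit $\Pi_\eta$ has $\beta(W)$ elements, and it equals $\pi_0(Y_{V_L})$ for $L$ large. If $L'/L$ is Galois, then $V_L$ is the quotient of $V_{L'}$ by $\Gal(L'/L)$. Therefore
$$
\pi_0(Y_{V_L})=\Pi_\eta/\Gamma_L .
$$
Let $N(\Omega)$ be the finite set of liftings to $N$ of the point $\Spec\Omega\to X$. The space $V_L\times_XN$ is \'etale over a normal variety. So its connected components are irreducible, and they correspond to the points of its generic fibre:
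$$
\pi_0(V_L\times_XN)=N(\Omega)/\Gamma_L .
$$
Thus the maps $\gamma_N(V_L\to X)$ are all induced by a single Galois equivariant map
$$
c_{N,\eta}:\Pi_\eta\to N(\Omega).
$$

\begin{lemma}\label{lm:galois}
\begin{enumerate}[leftmargin=5ex]
\item[\rm(i)] The map $c_{N,\eta}$ is bijective if and only if $\gamma_N(f)$ is bijective for every morphism $f:V\to X$ from a normal projective variety with $f(V)=W$.
\item[\rm(ii)] An element of $N(\Omega)$, located at the point $\nu\in N$, lies in the image of $c_{N,\eta}$ if and only if the closure of $\nu$ meets $\iota(Y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The Stein factorization of $f$ has the form $V\to V_L\to X$. The first arrow is proper and surjective, with geometrically connected fibres. Hence its base changes to $Y$ and to $N$ induce bijections on $\pi_0$. So it suffices to consider the varieties $V_L$, and for them the statement follows from the two formulas above.

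(ii) Take $L$ Galois over $\kk(W)$, and so large that $\Gamma_L$ acts trivially on $\Pi_\eta$ and on $N(\Omega)$. The elements of $N(\Omega)$ located at $\nu$ correspond to components of $V_L\times_XN$, which are permuted transitively by the Galois group. The finite morphism $V_L\times_XN\to N$ maps each of them onto the closure of $\nu$. The pre-image of $\iota(Y)$ by this morphism is the image of $Y_{V_L}$, whence the assertion.
\end{proof}

The construction of $X^\sharp$ has two steps. We produce a neighbourhood which separates all components, and then we remove its superfluous points.

\begin{proposition}\label{prop:inj}
There is an \'etale neighbourhood $N$ such that $c_{N,\eta}$ is injective for every large point $\eta$.
\end{proposition}

\begin{proof}
Let $Z\subset X$ be a large subvariety. Choose a cover $g:Z'\to Z$ such that $T:=\pi_0(Y_{Z'})$ has $\beta(Z)$ elements. By maximality, each component $Y_t$, $t\in T$, satisfies $\beta(Z',Y_t)=1$. The pairs $(Z',Y_t)$ are $s$-moderate by~\ref{lm:stable}, so~\ref{cor:generic} applies to them. We obtain a dense open subset $Z^\circ\subset Z$ such that
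\begin{equation}\label{eq:one}
\beta(W',W'\cap Y_t)=1,\quad\forall\,t\in T,
\end{equation}
for every subvariety $W'\subset Z'$ of dimension greater than $s$ which meets $g^{-1}(Z^\circ)$.

By Noetherian induction, there are finitely many such data $(Z_\alpha,Z^\circ_\alpha,g_\alpha:Z'_\alpha\to X,T_\alpha)$ with the property that every large point of $X$ lies in some $Z_\alpha^\circ$. By~\ref{app:etale}, there is an algebraic space $N$, \'etale and of finite presentation over $X$, whose points with values in an $X$-scheme $V$ are
$$
N(V)=\prod_\alpha\big\{\text{locally constant maps }V\times_XZ'_\alpha\to T_\alpha\big\}.
$$
The tautological maps $Y_{Z'_\alpha}\to T_\alpha$ define $\iota\in N(Y)$.

Let $\eta\in Z^\circ_\alpha$ be large. For $L$ large, $\Spec L\to X$ lifts to $Z'_\alpha$. Since $V_L$ is normal and $g_\alpha$ is finite, the lifting extends to a finite $X$-morphism $h:V_L\to Z'_\alpha$. Its image $W'$ satisfies~\eqref{eq:one}. Hence every $h^{-1}(Y_t)$ is non-empty and connected; that is, $h$ induces a bijection $\pi_0(Y_{V_L})\to T_\alpha$.

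On the other hand, the universal map $N\times_XZ'_\alpha\to T_\alpha$ and $h$ define a locally constant map $V_L\times_XN\to T_\alpha$. By the definition of $\iota$, the composite
$$
\pi_0(Y_{V_L})\to\pi_0(V_L\times_XN)\to T_\alpha
$$
is the bijection induced by $h$. So the first arrow, which is $c_{N,\eta}$ for $L$ large, is injective.
\end{proof}

\begin{proposition}\label{prop:surj}
Every \'etale neighbourhood $N$ has an open subspace $N^\circ\supset\iota(Y)$ such that $c_{N^\circ,\eta}$ is surjective for every large point $\eta$.
\end{proposition}

\begin{proof}
Call a point of $N$ \emph{idle} if it lies above a large point and its closure does not meet $\iota(Y)$. Let $I\subset N$ be the closure of the set of idle points. We claim that the generic point $\nu$ of each irreducible component $I_0$ of $I$ is idle.

The idle points are dense in $I_0$, so the image $\eta\in X$ of $\nu$ is large. Assume that $\nu$ is not idle. Take $L$ as in the proof of~\ref{lm:galois}(ii), put $V:=V_L$, and let $C$ be a component of $V\times_XN$ which maps onto $I_0$. Let $Y_C$ be the union of those components of $Y_V$ which are sent into $C$. It is non-empty, by~\ref{lm:galois}(ii). The \'etale morphism $C\to V$ is an isomorphism over the generic point, hence over a dense open subset $V^\circ$. We apply~\ref{cor:generic} to the $s$-moderate pair $(V,Y_C)$. After shrinking $V^\circ$, every subvariety of $V$ of dimension greater than $s$ which meets $V^\circ$ also meets $Y_C$.

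The image of $C\times_VV^\circ$ in $I_0$ is constructible and dense, so it contains an idle point $\nu'$. Let $\xi\in C$ be a point above $\nu'$ whose image $w\in V$ lies in $V^\circ$. The closure of $w$ has dimension greater than $s$, so it contains a point $y\in Y_C$. Let $\tld y\in C$ be the image of $y$. Generizations lift along \'etale morphisms, hence $\tld y$ is a specialization of a point of $C$ above $w$. The only such point is $\xi$. Since $\tld y$ maps into $\iota(Y)$, the closure of $\nu'$ meets $\iota(Y)$. This contradiction proves the claim.

Consequently $I$ is disjoint from $\iota(Y)$, and $N^\circ:=N\sm I$ is an \'etale neighbourhood without idle points. We conclude by~\ref{lm:galois}(ii).
\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:main}
Let $(X,Y)$ be an $s$-moderate pair; for instance, let $Y$ be a local complete intersection of codimension $\delta\ges1$ with $q$-ample normal bundle, and $s=\delta+q$.
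\begin{enumerate}[leftmargin=5ex]
\item[\rm(i)] There is an \'etale neighbourhood $X^\sharp$ of $Y$ such that
$$
\pi_0\big(f^{-1}(Y)\big)\to\pi_0(V\times_XX^\sharp)
$$
is bijective, for every morphism $f:V\to X$ from a normal projective variety with $\dim f(V)>s$.
\item[\rm(ii)] Let $N$ be any \'etale neighbourhood of $Y$. Over the complement of a closed subset of $X$ of dimension at most $s$, there is an $X$-morphism $X^\sharp\to N$ compatible with the liftings of $Y$. If $N$ also satisfies {\rm(i)}, this morphism may be taken to be an isomorphism.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Take $N$ as in~\ref{prop:inj}, and let $X^\sharp:=N^\circ$ be given by~\ref{prop:surj}. Then $c_{X^\sharp,\eta}$ is bijective for all large $\eta$, and~\ref{lm:galois}(i) applies.

(ii) The maps $c$ attached to $X^\sharp\times_XN$ are injective. Hence those attached to $N':=(X^\sharp\times_XN)^\circ$ are bijective. It follows that $N'\to X^\sharp$ is bijective on the geometric fibres above all large points. The points of $X$ above which it is not bijective form a constructible set without large points, so the closure $\Sigma$ of this set has dimension at most $s$. Over $X\sm\Sigma$, the morphism $N'\to X^\sharp$ is \'etale and bijective on geometric points, hence an isomorphism. We compose its inverse with $N'\to N$. If $N$ satisfies (i), the same argument applies to $N'\to N$.
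\end{proof}


\subsection{Consequences}

\begin{corollary}\label{cor:number}
\begin{enumerate}[leftmargin=5ex]
\item[\rm(i)] For a large subvariety $W$, the number $\beta(W)$ is the cardinality of the geometric fibre of $X^\sharp$ above its generic point. Thus $\beta$ is the restriction of a constructible function on $X$; in particular, it is bounded.
\item[\rm(ii)] Let $V$ be any projective variety, and $f:V\to X$ a morphism with $\dim f(V)>s$. Then $f^{-1}(Y)$ has at most $\beta(f(V))$ connected components. Equality holds for some cover of $f(V)$.
\item[\rm(iii)] There are finitely many morphisms $g_\alpha$ as in {\rm(ii)} with the following property. If all the $g_\alpha^{-1}(Y)$ are non-empty and connected, then so is $f^{-1}(Y)$, for every $f$ as in {\rm(ii)}.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) holds because $c_{X^\sharp,\eta}$ is bijective and $X^\sharp$ is of finite presentation. For (ii), normalizing $V$ does not decrease the number of components, and then~\ref{thm:main} applies. For (iii), take the morphisms $g_\alpha$ in the proof of~\ref{prop:inj}. That proof shows that $\beta(W)=\#T_\alpha$ whenever the generic point of $W$ is large and lies in $Z_\alpha^\circ$.
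\end{proof}

\begin{corollary}\label{cor:pi1}
Suppose $\kk=\mathbb C$. Let $f:V\to X$ be a morphism from a normal projective variety with $\dim f(V)>s$, and $Y'$ a connected component of $f^{-1}(Y)$. Then the image of $\pi_1(Y')$ in the topological fundamental group $\pi_1(V)$ has index at most $\beta(f(V))$.
\end{corollary}

\begin{proof}
Let $H$ be this image. We first show that its index is finite. Let $\tld V\to V$ be a resolution. Its fibres are connected, so the pre-image of $Y'$ is connected and $\pi_1(\tld V)\to\pi_1(V)$ is surjective. Let $g:\tld V\to V_L$ be the first arrow in the Stein factorization of $\tld V\to X$. For a locally free sheaf $\eE$ on $\tld V$, the sheaf $g_*\eE$ is torsion free, so it embeds into a finite sum of copies of $\eO_{V_L}(k)$, for some $k\ges1$. By~\eqref{eq:dual}, this line bundle has a finite dimensional space of formal sections along $Y_{V_L}$. By the theorem on formal functions, the same holds for $\eE$ along $Y_{\tld V}$. So~\ref{app:nr} applies, and $H$ has finite index.

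Let $V'\to V$ be the finite \'etale cover defined by the intersection of the conjugates of $H$. Then $V'$ is a normal projective variety, in which the pre-image of $Y'$ has $[\pi_1(V):H]$ components. We conclude by~\ref{cor:number}(ii).
\end{proof}


\section{Examples of minimal \'etale neighbourhoods}\label{sct:expl}

We illustrate the following possibilities for the morphism $X^\sharp\to X$:
\begin{enumerate}
\item it is an isomorphism;
\item it is a finite \'etale cover, or an open immersion;
\item it is not separated.
\end{enumerate}


\subsection{Partially ample subvarieties}

\begin{proposition}\label{prop:trivial}
If $\cd(X\sm Y)\les s-1$, then one may take $X^\sharp=X$.
\end{proposition}

\begin{proof}
Let $W$ be a subvariety of dimension $m>s$. The hypothesis implies that $H^m_{Y_W}(W,\eO_W(-k))$ is isomorphic to $H^m(W,\eO_W(-k))$. The dual of the latter is $H^0(W,\omega_W(k))$, and the dualizing sheaf $\omega_W$ has rank one. So $\beta(W)=1$ by~\ref{prop:beta}, and we apply~\ref{lm:galois}(i) to $N=X$.
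\end{proof}

For a $q$-ample subscheme of codimension $\delta$, and $s=\delta+q$, this is the connectedness statement of~\cite[Theorem~2.7]{Hal}.


\subsection{\'Etale covers and blow-ups}

Let $Y'$ be a smooth complete intersection of $\delta$ ample divisors in a smooth projective variety $X'$. Then~\ref{prop:trivial} applies to $(X',Y')$, with $s=\delta$.

\begin{example}
(i) Suppose that $X'\to X$ is finite and \'etale, and maps $Y'$ isomorphically onto $Y\subset X$, as in Hartshorne's example. Then $X^\sharp=X'$. Indeed, for $V$ normal, $f^{-1}(Y)$ is isomorphic to the pre-image of $Y'$ in $V\times_XX'$, and~\ref{prop:trivial} applies to each component of this fibre product.

(ii) Suppose that $\dim Y'\ges2$. Let $X$ be the blow-up of $X'$ at a point outside $Y'$, with exceptional divisor $D$, and let $Y:=Y'$. Then $D$ is large, $\beta(D)=0$, and $X^\sharp=X\sm D$.
\end{example}


\subsection{A non-separated neighbourhood}

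The last example shows that Definition~\ref{def:nbhd} cannot be restricted to separated spaces. It also shows that the surjective morphisms alone do not control the number of components.

\begin{proposition}
For every $r\ges2$, there is a smooth surface $Y$ with ample normal bundle in a smooth rational projective variety $X$, such that $\beta(X)=1$, while $W\cap Y$ has $r$ connected components for some smooth prime divisor $W\subset X$. For this pair and $s=\codim_XY$, the morphism $X^\sharp\to X$ is not separated.
\end{proposition}

\begin{proof}
Let $Y$ be the blow-up of $\bP^1\times\bP^1$ at $r$ distinct points of $\{0\}\times\bP^1$, and $p:Y\to\bP^1$ the first projection. Then $p^*(0)=C_0+C_1+\dots+C_r$, where $C_1,\dots,C_r$ are the disjoint exceptional curves. Choose a very ample line bundle $\eL$ such that $\eL(-C_0)$ is ample. Embed $Y$ into $X_0:=\bP^1\times\bP^n$ by $p$ and $|\eL|$, and let $\eN_0$ be the normal bundle. Let $X$ be the blow-up of $X_0$ along $C_0$. The strict transform of $Y$ is isomorphic to $Y$, has codimension $s=n-1$, and has normal bundle $\eN_0(-C_0)$.

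The composite $\eL^{\oplus(n+1)}\to T_{\bP^n}|_Y\to\eN_0$ is surjective outside the $r$ critical points of $p$. Hence $\eN_0\otimes\eL^{-1}$ is generically globally generated on every curve, so it is nef. Its tensor product with $\eL(-C_0)$, which is $\eN_0(-C_0)$, is therefore ample.

Let $W$ be the strict transform of $\{0\}\times\bP^n$. It has dimension $n>s$, and it cuts on $Y$ the divisor $p^*(0)-C_0=C_1+\dots+C_r$. In particular $\beta(W)\ges r$.

Now let $V\to X$ be a normal cover, and $V\to B\to\bP^1$ the Stein factorization of its projection to $\bP^1$. For general $b\in B$, the fibre $V_b$ is irreducible and covers $\bP^n$. The set $Y_V\cap V_b$ is the pre-image of an irreducible curve in $\bP^n$, so it is connected, by~\cite{FH}. By going-down, every irreducible component of $Y_V$ maps onto $Y$, hence onto $B$, so it meets $Y_V\cap V_b$. Thus $Y_V$ is connected, and $\beta(X)=1$.

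For a separated \'etale morphism of finite type to a variety, no geometric fibre has more points than the generic one. By~\ref{cor:number}(i), the morphism $X^\sharp\to X$ is not separated.
\end{proof}


\appendix
\section{Background material}

\subsection{Partial ampleness}

A line bundle $\eL$ on a projective scheme $Z$ is \emph{$q$-ample} if, for every coherent sheaf $\eG$, one has $H^j(Z,\eG\otimes\eL^l)=0$ for $j>q$ and $l\gg0$. For a vector bundle $\eN$, one replaces $\eL^l$ by $\Sym^l\eN$. The case $q=0$ is ordinary ampleness.

\begin{theorem}[{\cite[Theorems~6.3,~7.1]{Tot}}]\label{app:tot}
Let $\eL$ be a $q$-ample and $\eB$ an ample line bundle on $Z$, and $\eG$ a coherent sheaf. There is $\lambda>0$ such that $H^j(Z,\eG\otimes\eL^l\otimes\eB^{-k})=0$, for all $j>q$, $k\ges1$ and $l\ges\lambda k$.
\end{theorem}

For $\eG=\eO_Z$ this is the uniform $q$-ampleness of $\eL$. The general case follows by taking a left resolution of $\eG$ by sums of negative powers of $\eB$; only its first $\dim Z+1$ terms matter.

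\begin{proposition}[{\cite[Example~1.2.33]{Laz}}]\label{app:growth}
For every line bundle $\eL$ and coherent sheaf $\eG\neq0$ on $Z$, one has $\dim H^j(Z,\eG\otimes\eL^k)=O(k^{\dim\Supp\eG})$, for all $j$.
\end{proposition}


\subsection{Holonomic modules}

\begin{theorem}[{\cite{Bern}; \cite[Ch.~10, \S3]{Cou}; \cite[Proposition~3.1.6]{HTT}}]\label{app:bern}
Let $M$ be a left or right module over the Weyl algebra $A_m=\kk\langle t_1,\dots,t_m,\partial_1,\dots,\partial_m\rangle$. Suppose it has an increasing, exhaustive filtration by finite dimensional subspaces $F_k$, such that the $t_i$ and $\partial_i$ map $F_k$ into $F_{k+1}$, and $\dim F_k=O(k^m)$. Then $M$ is finitely generated and holonomic. Consequently, $M[1/g]$ is finitely generated over $\kk[t_1,\dots,t_m,1/g]$, for some non-zero polynomial $g$.
\end{theorem}


\subsection{Formal completions}

\begin{proposition}\label{app:formal}
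Let $Z$ be a projective variety of dimension $m$, and $\hat Z$ its completion along a closed subset $Y$.
\begin{enumerate}[leftmargin=5ex]
\item[\rm(i)] {\rm\cite[Theorem~III.3.3]{H2}} If $Z$ is smooth and $\eL$ is a line bundle, then $H^0(\hat Z,\eL)$ is naturally the dual of $H^m_Y(Z,\omega_Z\otimes\eL^{-1})$.
\item[\rm(ii)] {\rm(cf.~\cite{HM})} If $Z$ is normal and $Y$ is non-empty and connected, then $\bigoplus_{k\ges0}H^0(\hat Z,\eL^k)$ is a domain containing $\bigoplus_{k\ges0}H^0(Z,\eL^k)$.
\end{enumerate}
\end{proposition}

For (ii), consider the affine open sets whose trace on $Y$ is non-empty and connected. By excellence their completed rings are normal; having no non-trivial idempotents, they are domains. The completion maps and the restriction maps between these rings are flat, hence injective. Since $Y$ is connected, a non-zero formal section is non-zero on each such open set.

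\begin{theorem}[{\cite{NR}}]\label{app:nr}
Let $Y$ be a non-empty, connected closed subscheme of a smooth complex projective variety $Z$. If $H^0(\hat Z,\eE)$ is finite dimensional for every locally free sheaf $\eE$ on $Z$, then the image of $\pi_1(Y)$ in $\pi_1(Z)$ has finite index.
\end{theorem}


\subsection{\'Etale spaces}

\begin{proposition}[{\cite[Exp.~VIII, \S5; Exp.~IX, \S2]{SGA4}}]\label{app:etale}
Let $g:Z\to X$ be a finite morphism of Noetherian schemes, and $T$ a finite set. The functor which assigns to an $X$-scheme $V$ the set of locally constant maps $V\times_XZ\to T$ is an algebraic space, \'etale and of finite presentation over $X$.
\end{proposition}

Indeed, the \'etale sheaf $g_*T$ is constructible, and its formation commutes with base change. A constructible sheaf of sets is the quotient of an \'etale $X$-scheme of finite presentation by an \'etale equivalence relation of finite presentation.


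\end{document}
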